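\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Brd}{\operatorname{Brd}}
\newcommand{\abrd}{\operatorname{abrd}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\op}{{\rm op}}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Central division algebras of linearly bounded degree]{On the primary
decomposition of central division algebras of linearly bounded degree over
Brauer finite-dimensional fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field such that, for each prime $p$, the Brauer $p$-dimensions of
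the finite extensions of $K$ are bounded. Let $R$ be a central division
$K$-algebra of linearly bounded degree. We show that $R$ contains a tensor
product $\otimes_p R_p$ of finite-dimensional central subalgebras of $p$-power
degrees, into which every finite-dimensional subalgebra of $R$ embeds. This
contains the two main theorems of Chipchakov on division algebras over
$m$-local and Henselian fields. The proof is short and uses no valuation. The
class of $R_p$ is obtained by descent in the Brauer group, and the uniqueness
needed for the descent comes from a norm computation in one variable.
\end{abstract}

\maketitle

\section{\bf Introduction}

Algebras in this paper are associative and unital, and subalgebras contain the
unit. Let $K$ be a field and $\PP$ the set of primes. A simple Artinian
$K$-algebra $S$ is isomorphic to a matrix ring $M_n(D)$ over a division
algebra. We call $\ell(S)=n$ the length of $S$, and $S^\flat=D$ its underlying
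division algebra. Write $s(K)$ for the class of finite-dimensional central
simple $K$-algebras, $d(K)$ for the division algebras among them, and
$\Br(K)_p$ for the $p$-primary part of the Brauer group. By a theorem of
Brauer, each member of $d(K)$ is a tensor product of algebras of prime power
degrees.

Chipchakov \cite{Ch22} found an analogue of this theorem for
infinite-dimensional algebraic division algebras over two kinds of valued
fields. One kind consists of equicharacteristic Henselian fields and the other
of $m$-local fields, in both cases with a restriction on the residue field.
Recall that $K_m$ is $m$-local with $m$-th residue field $K_0$ if there are
fields $K_1,\dots,K_m$ such that each $K_i$ is complete for a discrete
valuation with residue field $K_{i-1}$.

We give a short proof of both results. It shows that the only property of the
centre that matters is a bound for the index in terms of the exponent.

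\section{\bf Background and motivation}

For $p\in\PP$, the Brauer $p$-dimension $\Brd_p(K)$ is the least $n\ge0$ such
that $\ind(A)$ divides $\exp(A)^n$ for all $A\in s(K)$ of $p$-power exponent.
It is $\infty$ if there is no such $n$. Let $b_p(K)$ be the supremum of
$\Brd_p(F)$ over the finite extensions $F/K$, and $\abrd_p(K)$ the supremum
over the separable ones. Following \cite{Ch24}, we call $K$ \emph{Brauer
finite-dimensional} if $b_p(K)<\infty$ for all $p$. The field $K$ is
\emph{virtually perfect} if $\cha K=0$, or if $\cha K=q>0$ and
$[K:K^q]<\infty$. It is \emph{of arithmetic type} if, for every $p$, we have
$\abrd_p(K)<\infty$ and $\abrd_p(K(p))=0$, where $K(p)$ is the maximal
$p$-extension of $K$.

The following known facts serve only to check that the fields of \cite{Ch22}
are Brauer finite-dimensional.

\medskip\noindent
(2.1) (a) If $p\ne\cha K$, then $b_p(K)=\abrd_p(K)$. Indeed, a finite purely
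inseparable extension induces an index-preserving isomorphism on
$\Br(\,\cdot\,)_p$ (Albert--Hochschild; cf.\ \cite[Ch.~II, 2.2]{S}).

(b) If $\cha K=q>0$ and $[K:K^q]=q^n$, then $b_q(K)\le n$ (Albert; see
\cite[Corollary~1.2]{PS}).

(c) Let $K$ be complete for a discrete valuation with residue field $\kappa$.
If $p\ne\cha\kappa$, then $b_p(K)\le b_p(\kappa)+1$ (a consequence of Witt's
description of $\Br(K)_p$; see the introduction of \cite{PS}). If $\cha K=0$,
$\cha\kappa=q>0$ and $[\kappa:\kappa^q]=q^n$, then $b_q(K)\le\max(1,2n)$
\cite[Corollary~2.5]{PS}.

\begin{defi}
An algebraic $K$-algebra is of \emph{linearly bounded degree} (LBD) if the
degrees of its elements are bounded on each finite-dimensional subspace. It is
\emph{locally finite-dimensional} (LFD) if its finitely generated subalgebras
are finite-dimensional.
\end{defi}

Amitsur \cite{Am} proved that all algebraic algebras over an uncountable field
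are LBD. It is convenient to have a name for the subalgebra that we seek.

\begin{defi}\label{core}
Let $R$ be an algebraic central division $K$-algebra. A central subalgebra
$\widetilde R$ is a \emph{primary core} of $R$ if:

(a) $\widetilde R\cong\otimes_{p\in\PP}R_p$, where $R_p\in d(K)$ is a
subalgebra of $R$ of degree $p^{k(p)}$;

(b) every LFD-subalgebra of $R$ of at most countable dimension embeds in
$\widetilde R$ over $K$;

(c) the centralizer $C_R(\widetilde R)$ is $K$;

(d) for each $p$, $k(p)$ is the greatest integer such that $p^{k(p)}$ divides
$[K(\rho):K]$ for some $\rho\in R$.
\end{defi}

Conjecture 2.4 of \cite{Ch22} predicts that a primary core exists whenever $K$
is virtually perfect and all $\abrd_p(K)$ are finite. Chipchakov proved this
for LBD-algebras over such fields of arithmetic type \cite{Ch93}. He also
treated LFD-algebras over all Brauer finite-dimensional fields
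\cite[Theorem~3.1]{Ch24}. Theorems 3.1 and 3.2 of \cite{Ch22} give a primary
core in the following two cases, respectively.

\medskip\noindent
(2.2) (a) $K$ is $m$-local, $m\ge1$, its $m$-th residue field is virtually
perfect and of arithmetic type, and $R$ is algebraic.

(b) $K$ is Henselian and virtually perfect, its residue field is of arithmetic
type and has the same characteristic as $K$, $\abrd_p(K)<\infty$ for all
$p\ne\cha K$, and $R$ is LBD.

\medskip
The proof in \cite{Ch22} constructs, for each $p$, a finite extension of $K$
inside $K(p)$ which splits the $p$-part of $R$. It needs the theory of
division algebras over Henselian fields, the fact that the maximal prosolvable
extension $K_{\rm sol}$ has dimension at most one, and a series of lemmas from
\cite{Ch93}. We know of no reduction to the LFD case. Algebraic division
algebras that are not LFD have recently been announced, with countable centres
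\cite{OA,Kh}.

\section{\bf Statements of the main results}

\begin{theo}\label{main}
Every central division {\rm LBD}-algebra over a Brauer finite-dimensional
field has a primary core.
\end{theo}

Parts (a) and (b) of the next statement contain (2.2)~(a) and (b).

\begin{coro}\label{cor}
A central division $K$-algebra $R$ has a primary core in each of the following
cases:

{\rm (a)} $R$ is algebraic, and $K$ is $m$-local, $m\ge1$, with a virtually
perfect $m$-th residue field $K_0$ such that $\abrd_p(K_0)<\infty$ for all
$p\ne\cha K_0$;

{\rm (b)} $R$ is {\rm LBD}, $K$ is virtually perfect, and $\abrd_p(K)<\infty$
for all $p\ne\cha K$.
\end{coro}

Thus the conjecture holds for all LBD-algebras, and in particular over all
uncountable fields. We make no claim about algebras that are not LBD. The
theorem follows quickly from a statement about a single prime.

\begin{lemm}\label{key}
Let $R$ be a central division {\rm LBD}-algebra over a field $K$ with
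$b_p(K)<\infty$. Then $R\cong R_p\otimes_KC$, where $R_p\in d(K)$ has
$p$-power degree and $C$ is a central division algebra with
$p\nmid[K(c):K]$ for all $c\in C$.
\end{lemm}

The idea is to look for the Brauer class of $R_p$ rather than for a splitting
field. A class with the required property is unique, and it stays unique after
any finite extension of $K$. Uniqueness makes it descend along cyclic
extensions, by Teichm\"uller's theorem, and along separable extensions of
degree prime to $p$, by corestriction. A Sylow subgroup reduces everything to
these two cases. This is why no condition on $K(p)$ or $K_{\rm sol}$ appears.

Several ingredients go back to earlier work, although we prove them here. The
notion of a $p$-power and its finiteness (Lemma \ref{finite}) are due to
Chipchakov \cite[Lemma~3.9]{Ch93}; we know that paper through its quotations
in \cite{Ch22,Ch24}. Lemmas \ref{unique} and \ref{coprime} are versions of
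\cite[Lemmas~5.4 and 5.6]{Ch22}, free of their hypotheses on the centre.
Teichm\"uller's theorem is used similarly in \cite[Lemma~5.9]{Ch22}, and our
passage from Lemma \ref{key} to Theorem \ref{main} follows the end of
\cite[Sect.~5]{Ch22}. Lemma \ref{amitsur} is Amitsur's. Lemma \ref{NJ} is the
Noether--Jacobson argument, used for the same purpose in \cite{Ch24}.
Lemma \ref{norm} is modelled on the multiplicativity of the generic norm
\cite{Ja}, and the corestriction step is the stable element argument of
\cite[Ch.~XII, \S10]{CE}.

We use the textbook theory of simple algebras \cite{He,P} freely. A
\emph{subfield} of a division algebra means a finite extension of its centre
contained in it. We put $S_L=S\otimes_KL$ and write $v_p$ for the exponent of
$p$ in an integer. Until the proof of Theorem \ref{main}, the prime $p$ is
fixed.

Section 4 sets up lengths and $p$-powers. Section 5 contains the norm
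computation and its two consequences. Section 6 proves uniqueness and
finiteness, and Section 7 carries out the descent and deduces the main
results.

\section{\bf Preliminaries on lengths and $p$-powers}

Let $D$ be a central division $K$-algebra. We recall three facts.

\medskip\noindent
(4.1) (a) If $S\subseteq S'$ are simple Artinian rings with the same unit,
then $\ell(S)$ divides $\ell(S')$, since $S'$ contains the matrix units of
$S$.

(b) Let $B$ be a finite-dimensional simple $K$-algebra. Then $D\otimes_KB$ is
simple Artinian, and its simple left module has dimension
$[B:K]/\ell(D\otimes_KB)$ over $D$. Hence $\ell(D\otimes_KB)$ divides $[B:K]$,
with equality if and only if $B^\op$ embeds in $D$.

(c) If $L$ is a subfield of $D$, then $C_D(L)$ has centre $L$ and
$D_L\cong M_{[L:K]}(C_D(L))$. If $A\in s(K)$ is a subalgebra of $D$, then
$D=A\otimes_KC_D(A)$ and $C_D(A)$ has centre $K$.

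\medskip
Let $a(K)$ be the class of central simple Artinian $K$-algebras $S$ such that
$M_n(S)\otimes_KK(t)$ is algebraic over the rational function field $K(t)$,
for every $n$. Its members are algebraic over $K$. If $S\in a(K)$ and $B$ is a
finite-dimensional $K$-algebra, then $S\otimes_KB$ embeds in a matrix ring
over $S$. Therefore a simple Artinian subalgebra of $S\otimes_KB$ lies in
$a(F)$, provided that its centre $F$ is finite over $K$. This covers all the
scalar extensions, tensor products, centralizers and underlying division
algebras formed below.

\begin{lemm}\label{amitsur}
Every central division {\rm LBD}-algebra $R$ over $K$ lies in $a(K)$.
\end{lemm}

\begin{proof}
If $K$ is finite, then $R=K$ by Jacobson's commutativity theorem
\cite[Ch.~3]{He}. So let $K$ be infinite, let $T$ be a finite set of
indeterminates, and let $z\in R[T]$. The values $z(\xi)$, $\xi\in K^T$, lie in
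a finite-dimensional subspace, so their degrees are bounded by some $e$. The
coordinates of $1,z,\dots,z^e$ in a basis of $R$ form a matrix over $K[T]$.
Its minors of order $e+1$ vanish on $K^T$, so they are zero. Thus the domain
$R\otimes_KK(T)$ is algebraic over $K(T)$, and hence is a division ring.

Now put $S=M_n(R)\otimes_KK(t)$ and let $X\in S$. For a second indeterminate
$t'$, the element $t'-X$ is not a zero divisor in the Artinian ring
$M_n(R\otimes_KK(t,t'))$, so it is invertible. Clearing denominators gives a
nonzero $h\in K(t)[t']$ lying in $S[t'](t'-X)$. By the remainder theorem,
$h(X)=0$.
\end{proof}

\begin{defi}
For $S\in a(K)$, let $\lambda(S)$ be the supremum of $v_p(\ell(S_L))$ over the
finite extensions $L/K$. The \emph{$p$-power} of $S$ is
$k(S)=k_p(S)=\lambda(S)-v_p(\ell(S))$. It is a nonnegative integer or
$\infty$.
\end{defi}

By (4.1)~(a), $v_p(\ell(S_L))$ does not decrease when $L$ grows. So in the
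supremum we may take $L$ to contain a given finite extension, or to split a
given $A\in s(K)$. It follows that, for finite $L/K$ and $A\in s(K)$,
\begin{gather}
k(S)=k(S_L)+v_p\bigl(\ell(S_L)/\ell(S)\bigr),\tag{4.2}\\
\lambda(S\otimes_KA)=\lambda(S)+v_p(\deg A).\tag{4.3}
\end{gather}
In particular, $k(S)=k(S^\flat)$. Also $k(S_L)\le k(S)$, with equality if
$p\nmid[L:K]$. For a subfield $L$ of a division algebra $D\in a(K)$, we get
\begin{equation}
k(D)=k(C_D(L))+v_p([L:K]).\tag{4.4}
\end{equation}

\begin{lemm}\label{NJ}
If a division algebra $D\in a(K)$ has a subfield $E$ of degree divisible by
$p$, then it has a separable subfield of degree divisible by $p$.
\end{lemm}

\begin{proof}
Let $K'$ be the separable closure of $K$ in $E$. We may assume that
$p\nmid[K':K]$. Then $p=\cha K$, and some $x\in E\setminus K'$ has
$x^p\in K'$. On $C_D(K')$, the derivation $\delta(w)=xw-wx$ satisfies
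$\delta\ne0=\delta^p$. Choose $w$ with $c=\delta(w)\ne0$ and $\delta(c)=0$,
and put $y=wc^{-1}x$. Then $\delta(y)=x$, that is, $xyx^{-1}=y+1$. For large
$j$, the element $y'=y^{p^j}$ is separable over $K'$, and $xy'x^{-1}=y'+1$. So
the separable subfield $K'(y')$ has a $K$-automorphism of order $p$.
\end{proof}

\section{\bf Lemmas on norms of polynomials}

The next lemma is the only place where we use that $D\otimes_KK(t)$ is
algebraic.

\begin{lemm}\label{pencil}
Let $D\in a(K)$ be a division algebra and $f\in K[t]$ a monic irreducible
polynomial. Let $z\in D[t]$ have degree $r\ge1$ and leading coefficient $y$,
and suppose that $f\in D[t]z$. Then $D$ has subfields $E_0\ni z(0)$ and
$E_\infty\ni y$ of the same degree $d$ such that, for some integer $a$,
\[
dr=a\deg f\qquad\text{and}\qquad
N_{E_0/K}(z(0))=N_{E_\infty/K}(y)\,f(0)^a.
\]
\end{lemm}

\begin{proof}
In the algebraic domain $D\otimes_KK(t)$, the element $z$ generates a field
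$E$ of finite degree $d$ over $K(t)$. Put $g=N_{E/K(t)}(z)$ and
$\Lambda=E\cap D[t]$. There is a finite-dimensional subspace $W\subseteq D$
with $E\subseteq W\otimes_KK(t)$, whence $\Lambda\subseteq W[t]$. So $\Lambda$
is a free $K[t]$-module of rank $d$, and the norms of its elements lie in
$K[t]$. Both $z$ and $fz^{-1}$ belong to $\Lambda$. Hence $g$ divides $f^d$,
so $g=cf^a$ for some $c\in K^*$ and $a\ge0$.

Evaluation at $0$ maps $\Lambda$ to $D$ with kernel $E\cap tD[t]=t\Lambda$.
Its image is therefore a subfield $E_0$ of degree $d$. Reducing modulo $t$ the
matrix of multiplication by $z$ on $\Lambda$, we get
$g(0)=N_{E_0/K}(z(0))$.

Repeat this with $t^{-1}$ in place of $t$ and $t^{-r}z\in D[t^{-1}]$ in place
of $z$. We obtain a subfield $E_\infty\ni y$ of degree $d$ such that
$t^{-dr}g$ is a polynomial in $t^{-1}$ with constant term
$N_{E_\infty/K}(y)\ne0$. Thus $\deg g=dr$ and $c=N_{E_\infty/K}(y)$.
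\end{proof}

The first equality of Lemma \ref{pencil} shows that the $p$-power can be read
off from the degrees of elements.

\begin{lemm}\label{subfield}
Let $D\in a(K)$ be a division algebra.

{\rm (a)} If $k(D)>0$, then $D$ has a separable subfield of degree divisible
by $p$.

{\rm (b)} If $k(D)<\infty$, then $D$ has a separable subfield $M$ with
$v_p([M:K])=k(D)$ and $k(D_M)=0$.
\end{lemm}

\begin{proof}
(a) Choose a finite extension $L/K$ with $p\mid\ell(D_L)$ whose inseparable
degree is as small as possible. Suppose that $L/K$ is inseparable. Then $L$ is
purely inseparable of degree $q=\cha K$ over an intermediate field $L_0$, and
$p\nmid\ell(D_{L_0})$. Put $D'=(D_{L_0})^\flat$. The length of
$D'\otimes_{L_0}L$ is divisible by $p$ and divides $q$. So $p=q$ and $L$
embeds in $D'$. By Lemma \ref{NJ}, $D'$ has a subfield $L_1$, separable over
$L_0$, with $p\mid[L_1:L_0]$. Then $p\mid\ell(D_{L_1})$, contrary to the
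choice of $L$.

Hence $L/K$ is separable, and $L=K[t]/(f)$ for a monic irreducible $f$. Left
ideals of $D[t]$ are principal, so the simple module over $D_L=D[t]/(f)$ is
$D[t]/D[t]z$ for some $z$ with $f\in D[t]z$. By (4.1)~(b), $z$ has degree
$r=\deg f/\ell(D_L)$. Lemma \ref{pencil} gives a subfield of degree
$d=a\,\ell(D_L)$, which is divisible by $p$. Now apply Lemma \ref{NJ}.

(b) By (4.4), there is a separable subfield $M$ with $v_p([M:K])$ maximal.
Part (a), applied to $C_D(M)$, shows that $k(C_D(M))=0$. The assertions follow
from (4.4) and (4.1)~(c).
\end{proof}

\begin{rema}
By Lemma \ref{subfield}, $k(D)$ agrees with the $p$-power of $D/K$ as defined
in \cite{Ch22}. Formula (4.2) then shows that \cite[Lemma~5.1]{Ch22} holds
without its hypothesis on $K_{\rm sol}$. This answers a question raised in
\cite[Remark~5.2]{Ch22}.
\end{rema}

The second equality of Lemma \ref{pencil} gives a substitute for the reduced
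norm. Let $K^*_{(p)}=K^*\otimes_{\mathbb Z}\mathbb Z_{(p)}$, written
multiplicatively. The kernel of $K^*\to K^*_{(p)}$ consists of the elements of
finite order prime to $p$. If $D\in a(K)$ is a division algebra with $k(D)=0$,
then its subfields have degrees prime to $p$, by (4.4). So for $x\in D^*$ we
may put
\[
\nu(x)=N_{E/K}(x)^{1/[E:K]}\in K^*_{(p)},
\]
where $E$ is any subfield containing $x$. By the transitivity of norms, this
does not depend on $E$. Clearly $\nu$ extends the natural map
$K^*\to K^*_{(p)}$, and $\nu(\sigma(x))=\sigma(\nu(x))$ for every ring
automorphism $\sigma$ of $D$.

\begin{lemm}\label{norm}
The map $\nu\colon D^*\to K^*_{(p)}$ is a group homomorphism.
\end{lemm}

\begin{proof}
Let $x,y\in D^*$, let $f$ be the minimal polynomial of $x$, and put
$z=(t-x)y$. If $f=h\cdot(t-x)$, then $f=y^{-1}fy=y^{-1}hz$. So Lemma
\ref{pencil} applies with $r=1$, and $d=a\deg f$. As $z(0)=-xy$ and
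$f(0)=N_{K(x)/K}(-x)$, cancelling the sign $(-1)^d$ gives
\[
N_{E_0/K}(xy)=N_{E_\infty/K}(y)\,N_{K(x)/K}(x)^a.
\]
Taking $d$-th roots in $K^*_{(p)}$, we get $\nu(xy)=\nu(y)\nu(x)$.
\end{proof}

\section{\bf Lemmas on $p$-powers and cyclic algebras}

We begin with the uniqueness statement on which the descent rests.

\begin{lemm}\label{unique}
Let $S\in a(K)$ and $A\in s(K)$. If $k(S)=k(S\otimes_KA)=0$, then
$p\nmid\ind(A)$.
\end{lemm}

\begin{proof}
Suppose that $p\mid\ind(A)$, and let $\Omega/K$ be a finite Galois extension
splitting $A$. The fixed field of a Sylow $p$-subgroup does not split $A$, and
it is joined to $\Omega$ by a tower of cyclic extensions of degree $p$. Our
hypotheses persist under finite extensions, so we may replace $K$ by the last
field of the tower that does not split $A$. Let $L$ be the next one. Up to
Brauer equivalence, $A$ is then a cyclic algebra
\[
A=\bigoplus_{i=0}^{p-1}Lw^i,\qquad wx=\sigma(x)w\ \ (x\in L),\qquad w^p=b,
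\]
where $\sigma$ generates the Galois group of $L/K$, and $b\in K^*$ is not a
norm from $L$.

Put $D=S^\flat$ and extend $\sigma$ to $D_L$ by the identity on $D$. The
length of $D_L$ divides $p$ and is prime to $p$. So $D_L$ is a division
algebra, and $k(D_L)=0$. By (4.3), $\lambda(D\otimes_KA)=1$, whence
$p\mid\ell(D\otimes_KA)$. But $D\otimes_KA$ has dimension $p$ over $D_L$.
Therefore its simple left module has the form $D_Le$, with a single basis
vector $e$. Write $we=ye$ with $y\in D_L$. Computing $w^pe$, we find
\[
b=\sigma^{p-1}(y)\cdots\sigma(y)\,y.
\]
Apply Lemma \ref{norm} to $D_L$. It gives $b=\prod_{i}\sigma^i(\nu(y))$ in
$L^*_{(p)}$. Clearing denominators, we see that $b^m\in N_{L/K}(L^*)$ for some
$m$ prime to $p$. Since $b^p$ is also a norm, so is $b$. This is a
contradiction.
\end{proof}

\begin{lemm}\label{coprime}
Let $D\in a(K)$ be a division algebra with $k(D)=0$, and let $E$ be a
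finite-dimensional division $K$-algebra. Then $p\nmid\ell(D\otimes_KE)$.
\end{lemm}

\begin{proof}
If $Z$ is the centre of $E$, then $D\otimes_KE=D_Z\otimes_ZE$, where
$p\nmid\ell(D_Z)$ and $k(D_Z)=0$. Replacing $K$ and $D$ by $Z$ and
$(D_Z)^\flat$, we may assume that $E\in d(K)$. Put $S=D\otimes_KE$. By (4.3),
\[
k(S)=v_p(\deg E)-v_p(\ell(S)).
\]
Lemma \ref{subfield}~(b), applied to $S^\flat$, gives an extension $M/K$ with
$v_p([M:K])=k(S)$ and $k(S_M)=0$. Also $k(D_M)=0$, so $p\nmid\ind(E_M)$ by
Lemma \ref{unique}. As $\deg E$ divides $[M:K]\ind(E_M)$, we get
$v_p(\deg E)\le k(S)$. Hence $v_p(\ell(S))=0$.
\end{proof}

The next lemma splits off a factor of degree $p$ after a finite extension of
the centre.

\begin{lemm}\label{cyclic}
Let $D\in a(K)$ be a division algebra.

{\rm (a)} If $k(D)>0$, there is a separable extension $K'/K$ of degree prime
to $p$ such that $(D_{K'})^\flat$ has a subfield which is cyclic of degree $p$
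over $K'$.

{\rm (b)} If $D$ has a subfield $L$ which is cyclic of degree $p$ over $K$,
then it has a subfield $F$ such that $C_D(F)=A\otimes_FC$, where $A\in d(F)$
has degree $p$, $C\in a(F)$, and
\[
k(D)=k(C)+1+v_p([F:K]).
\]
If $p\ne\cha K$, then $F$ can be taken separable over $K$.
\end{lemm}

\begin{proof}
(a) By Lemma \ref{subfield}, $D$ has a separable subfield $E$ with
$e=v_p([E:K])\ge1$. Let $G$ be the Galois group of its normal closure and $H$
the subgroup fixing $E$. Choose a Sylow $p$-subgroup $P$ of $G$ containing one
of $H$, and let $K'$ be the fixed field of $P$. Then
$[EK':K']=[P:P\cap H]=p^e$. The length of $D_{EK'}$ is divisible by
$\ell(D_E)=[E:K]$, while that of $D_{K'}$ is prime to $p$. So $p^e$ divides
the length of $(D_{K'})^\flat\otimes_{K'}EK'$. By (4.1)~(b), $EK'$ embeds in
$(D_{K'})^\flat$. Finally, $P\cap H$ lies in a normal subgroup of $P$ of index
$p$, whose fixed field is the required cyclic extension.

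(b) By the Skolem--Noether theorem, some $u\in D^*$ induces on $L$ a generator
of the Galois group. If $\cha K=q\notin\{0,p\}$, replace $u$ by a power
$u^{q^j}$ which is separable over $K$. Put $F=K(u^p)$. Then $LF$ is a field on
which $u$ induces an $F$-automorphism of order $p$. So $LF$ and $u$ generate a
cyclic $F$-algebra $A$ of degree $p$ inside $C_D(F)$. Let $C$ be its
centralizer in $C_D(F)$, and apply (4.1)~(c), (4.3) and (4.4).
\end{proof}

The hypothesis on Brauer dimensions is used only in the following lemma.

\begin{lemm}\label{finite}
If $b_p(K)<\infty$, then $k(D)<\infty$ for each division algebra $D\in a(K)$.
\end{lemm}

\begin{proof}
Suppose that $k(D)=\infty$. For every $n\ge0$ we construct a finite extension
$F/K$, an algebra $A\in s(F)$ of degree $p^n$ and exponent dividing $p$, and
an algebra $C\in a(F)$ with $k(C)=\infty$, such that $A\otimes_FC$ is a
division algebra. Then $\ind(A)=p^n$, which is impossible for $n>b_p(K)$.

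For $n=0$, take $F=A=K$ and $C=D$. Given $F$, $A$ and $C$, let $F'/F$ be the
extension provided for $C$ by Lemma \ref{cyclic}~(a), and put
$C'=(C_{F'})^\flat$. The length of $A_{F'}\otimes_{F'}C'$ divides $p^{2n}$. It
also divides $\ell((A\otimes_FC)_{F'})$, hence $[F':F]$, so it equals $1$.
Replacing $F$, $A$, $C$ by $F'$, $A_{F'}$, $C'$, we may assume that $C$ has a
cyclic subfield of degree $p$. By Lemma \ref{cyclic}~(b), $C$ has a subfield
$F_1$ with $C_C(F_1)=A_1\otimes_{F_1}C_1$, where $\deg A_1=p$ and
$k(C_1)=\infty$. The simple Artinian ring
\[
(A_{F_1}\otimes_{F_1}A_1)\otimes_{F_1}C_1=A\otimes_FC_C(F_1)
\]
lies in $A\otimes_FC$, so it is a division algebra. This gives the data for
$n+1$.
\end{proof}

\section{\bf Proof of Lemma \ref{key} and the main results}

\begin{defi}
Let $S\in a(K)$. An element $\alpha=[A]$ of $\Br(K)_p$ is a \emph{$p$-class}
of $S$ if $k(S\otimes_KA^\op)=0$.
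\end{defi}

This depends only on $\alpha$ and $S^\flat$. By Lemma \ref{unique}, $S$ has at
most one $p$-class. Suppose that $F/K$ is finite and $\beta$ is the $p$-class
of $S_F$. For any $K$-embedding $j$ of $F$ into a finite extension $M$ of $K$,
the image $j_*\beta\in\Br(M)$ is the $p$-class of $S_F\otimes_{F,j}M=S_M$.
Consequently,
\begin{equation}
j_*\beta\ \text{ does not depend on the $K$-embedding } j\colon F\to M.
\tag{7.1}
\end{equation}

\begin{lemm}\label{descent}
Let $S\in a(K)$.

{\rm (a)} If $F/K$ is separable of degree $n$ prime to $p$, and $S_F$ has a
$p$-class, then so does $S$.

{\rm (b)} If $k(S)<\infty$, then $S$ has a $p$-class.
\end{lemm}

\begin{proof}
(a) Let $\beta$ be the $p$-class of $S_F$, and write
$F\otimes_KF=\prod_iM_i$ as a product of fields. View each $M_i$ as an
extension of $F$ through the first factor, and let $j_i\colon F\to M_i$ come
from the second. The double coset formula \cite[Ch.~XII, \S9]{CE} and (7.1)
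give
\[
(\cor_{F/K}\beta)_F=\sum_i\cor_{M_i/F}(j_{i*}\beta)
=\sum_i\cor_{M_i/F}(\beta_{M_i})=\sum_i[M_i:F]\,\beta=n\beta.
\]
So the element $[A]=n^{-1}\cor_{F/K}\beta$ of $\Br(K)_p$ restricts to $\beta$.
Since $p\nmid n$, we have $k(S\otimes_KA^\op)=k((S\otimes_KA^\op)_F)=0$.

(b) We argue by induction on $k(S)$, for all fields $K$ at once. If $k(S)=0$,
the $p$-class is $0$. Otherwise, by part (a) and Lemma \ref{cyclic}~(a), we
may assume that $S^\flat$ has a subfield $L$ which is cyclic of degree $p$
over $K$, with group $G$. Then $k(S_L)=k(S)-1$, so $S_L$ has a $p$-class
$\beta$. By (7.1), $\beta$ is $G$-invariant.

Teichm\"uller's theorem \cite[\S9]{Dr} says that $\Br(K)\to\Br(L)^G$ is
surjective for a cyclic extension; its cokernel embeds in
$H^3(G,L^*)\cong H^1(G,L^*)=0$. Hence $\beta=[B_L]$ for some
$[B]\in\Br(K)_p$. Put $D=(S\otimes_KB^\op)^\flat$. It suffices to find a
$p$-class of $D$, since adding $[B]$ to it gives one of $S$.

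We have $k(D_L)=0$, and $\ell(D_L)$ is $1$ or $p$. In the first case $k(D)=0$
by (4.2), and we are done. In the second case $k(D)=1$ and $L$ embeds in $D$.
Take $F$, $A$ and $C$ as in Lemma \ref{cyclic}~(b). The formula there forces
$k(C)=0$ and $p\nmid[F:K]$. So $F/K$ is separable: by its degree if
$p=\cha K$, and by its choice otherwise. As $(D_F)^\flat=A\otimes_FC$, the
class $[A]$ is the $p$-class of $D_F$. By part (a), $D$ has a $p$-class.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
By Lemmas \ref{amitsur}, \ref{finite} and \ref{descent}, $R$ has a $p$-class.
Let $R_p\in d(K)$ represent it, so that $\deg R_p$ is a power of $p$. Put
$C=(R\otimes_KR_p^\op)^\flat$. Then $k(C)=0$ and
$(R_p\otimes_KC)^\flat\cong R$. The length of $R_p\otimes_KC$ divides
$[R_p:K]$, and it is prime to $p$ by Lemma \ref{coprime}. Hence
$R_p\otimes_KC\cong R$. By (4.4), no element of $C$ has degree divisible by
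$p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R$ be a central division LBD-algebra over a Brauer finite-dimensional
field $K$. List the primes as $p_1,p_2,\dots$ and put $C_0=R$. Subalgebras of
$R$ are LBD, so Lemma \ref{key} gives successive decompositions
$C_{n-1}=R_{p_n}\otimes_KC_n$. Here $R_{p_n}\in d(K)$ has degree
$p_n^{k(p_n)}$, say, and no element of $C_n$ has degree divisible by any of
$p_1,\dots,p_n$. Put
\[
T_n=R_{p_1}\otimes_K\dots\otimes_KR_{p_n},\qquad \widetilde R=\bigcup_nT_n.
\]
Then $R=T_n\otimes_KC_n$ and $C_n=C_R(T_n)$. By Lemma \ref{subfield}~(a),
$k_{p_i}(C_n)=0$ for $i\le n$.

We check the conditions of Definition \ref{core}. Condition (a) is clear. An
element of $C_R(\widetilde R)=\bigcap_nC_n$ has degree prime to every $p$, so
it lies in $K$. This proves (c), and shows that $\widetilde R$ is central. By
(4.3), $k_{p_n}(R)=v_{p_n}(\deg T_n)=k(p_n)$. So (d) follows from (4.4) and
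Lemma \ref{subfield}~(b), since a separable subfield has a primitive element.

For (b), first let $\Delta$ be a finite-dimensional subalgebra of $R$. It is a
division algebra. Choose $n$ so that all prime divisors of $[\Delta:K]$ are
among $p_1,\dots,p_n$, and write $T_n\otimes_K\Delta^\op\cong M_e(E)$ with $E$
a division algebra. By (4.1)~(b),
\[
[\Delta:K]=\ell(R\otimes_K\Delta^\op)=e\cdot\ell(C_n\otimes_KE).
\]
By Lemma \ref{coprime}, the last factor is prime to $p_1,\dots,p_n$, so it
equals $1$. Thus $e=[\Delta:K]$, and $\Delta$ embeds in $T_n$, again by
(4.1)~(b).

An LFD-subalgebra of countable dimension is the union of a chain of
finite-dimensional subalgebras $\Delta_1\subseteq\Delta_2\subseteq\cdots$.
Choose embeddings $\varphi_i\colon\Delta_i\to\widetilde R$. By the
Skolem--Noether theorem, applied in a large enough $T_n$, each $\varphi_{i+1}$
can in turn be conjugated so that it extends $\varphi_i$. Together these maps
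embed the union in $\widetilde R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In case (b), $K$ is Brauer finite-dimensional by (2.1)~(a) and (b), so Theorem
\ref{main} applies.

In case (a), $K_0$ is Brauer finite-dimensional for the same reason. Suppose
that $K_{i-1}$ is virtually perfect and Brauer finite-dimensional. If
$\cha K_i=0$, then $K_i$ has both properties by (2.1)~(c). If $\cha K_i=q>0$,
then $K_i\cong K_{i-1}((t))$ and $[K_i:K_i^q]=q[K_{i-1}:K_{i-1}^q]$, so $K_i$
has both properties by (2.1)~(b) and (c). Thus $K=K_m$ is Brauer
finite-dimensional. Being complete for a discrete valuation, it is
uncountable. Hence $R$ is LBD by Amitsur's theorem, and Theorem \ref{main}
applies.
\end{proof}

\end{document}
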